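\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathscr L}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Large deviations of stochastic fronts]{Large Deviations for the Speed of Stochastic Bistable Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the probability that a reaction-diffusion front with Wright--Fisher noise of variance $1/N$ keeps an atypical speed for a long time. The WKB theory of such fronts assumes that the optimal fluctuation is a travelling wave, and predicts a decay rate proportional to $N$. For invading bistable fronts we prove this prediction, with the exact constant, on an interval of speeds below the deterministic one. Above the deterministic speed we show that it fails. There the rate stays bounded as $N\to\infty$ and converges to an explicit function, which is first linear and then quadratic. The latter result also holds for all monostable fronts considered here, pushed or pulled.
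\end{abstract}

\maketitle

\section{Introduction}

A population or an allele that spreads along the line is commonly described by
\begin{equation}\label{spde}
\partial_tu=\partial_{xx}^2u+f(u)+\sqrt{q(u)/N}\;\dot W,\qquad q(u)=u(1-u),\qquad u(0,\cdot)=\one_{(-\infty,0]}.
\end{equation}
Here $\dot W$ is space-time white noise, $N$ is the local population size, and $f\in C^2([0,1])$ satisfies $f(0)=f(1)=0$ and $f'(1)<0$. Our main concern is the bistable case in which the state $1$ invades,
\begin{equation}\tag{\bf B}
f'(0)<0,\qquad f<0\text{ on }(0,a),\qquad f>0\text{ on }(a,1),\qquad \int_0^1f(u)\,du>0 .
\end{equation}
One of our results also covers the monostable case
\begin{equation}\tag{\bf M}
f>0\text{ on }(0,1).
\end{equation}
Without noise there is a travelling wave $\phi(x-c_0t)$ with $c_0>0$, $\phi'<0$, $\phi(-\infty)=1$ and $\phi(+\infty)=0$, see \cite{AW,FM}. Under ({\bf M}) we take the wave of minimal speed. We measure the position of the noisy front by the invaded length
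$$
X_T=\big|\{x\ge0:\ u(T,x)\ge\tfrac12\}\big| .
$$
The purpose of this paper is to determine how unlikely it is that $X_T/T$ differs from $c_0$, when first $T$ and then $N$ tends to infinity.

\medskip\noindent
For bistable fronts this question was studied by Meerson, Sasorov and Kaplan \cite{MSK}, who applied the WKB method to a particle model. For \eqref{spde} their argument reads as follows. The noise imitates an additional drift $-q(u)\mu$ with probability about $\exp(-\frac N2\iint q(u)\mu^2)$. One \emph{assumes} that the cheapest way to reach the speed $c$ is a travelling wave $u=U(x-ct)$, $\mu=\mu(x-ct)$. The Euler--Lagrange equations are then
\begin{equation}\label{EL}
U''+cU'+f(U)-q(U)\mu=0,\qquad \mu''-c\mu'+f'(U)\mu-\tfrac12q'(U)\mu^2=0,
\end{equation}
and the resulting prediction is
\begin{equation}\label{WKB}
P[X_T\approx cT]\approx e^{-NTA(c)},\qquad A(c)=\frac12\int q(U)\mu^2\,dx .
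\end{equation}
The same assumption underlies the theory for pulled fronts \cite{MS}, where it was tested numerically \cite{MSV}, and for pushed fronts \cite{KMS20}. It is still an assumption in the recent work \cite{KMS26}. For strongly pushed fronts, Khain, Meerson and Sasorov \cite{KMS20} argued that large positive deviations are instead caused by a few particles that outrun the front.

\medskip\noindent
Rigorous work on \eqref{spde} has concentrated on the typical speed \cite{MMQ,MMR} and on typical fluctuations \cite{EFHP}. Large deviations of a front are known for the particle system $X+Y\to2X$ \cite{BR}. We are not aware of a proof or disproof of \eqref{WKB}. Freidlin--Wentzell theory does not decide the matter. It takes the limits in the opposite order, and it leads to a non-convex variational problem over all time-dependent paths.

\medskip\noindent
The answer turns out to depend on the sign of $c-c_0$. Put
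$$
r=f'(0),\qquad \lambda_+=\tfrac12\Big(c_0+\sqrt{c_0^2-4r}\Big).
$$
Our first main result, Theorem \ref{thm:fast}, states that under ({\bf B}) or ({\bf M}), for every $c>c_0$,
\begin{equation}\label{I}
\lim_{N\to\infty}\lim_{T\to\infty}-\frac1T\log P[X_T\ge cT]=I(c):=
\begin{cases}\lambda_+(c-c_0),& c\le2\lambda_+,\\[2pt] c^2/4-r,& c\ge2\lambda_+.\end{cases}
\end{equation}
Such a double limit always means that the statement holds with both $\liminf_T$ and $\limsup_T$. There is no factor $N$ in \eqref{I}, so \eqref{WKB} fails for every $c>c_0$. A small family runs ahead and occasionally founds a new colony. In the bistable case founding a colony is very expensive, but it has to be done so rarely that it does not contribute to the rate.

Our second main result, Theorem \ref{thm:slow}, confirms the travelling wave assumption for moderately slow fronts. Under ({\bf B}) there is $c_1<c_0$, independent of $N$, such that
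\begin{equation}\label{J}
\lim_{N\to\infty}\lim_{T\to\infty}-\frac1{NT}\log P[X_T\le cT]=A(c),\qquad c_1<c<c_0 .
\end{equation}
For $0<c\le c_1$ we show that the rate is of order $N$, but we do not identify the constant.

\medskip\noindent
To prove \eqref{J} we write the solution as a wave $U$ with a random phase plus a remainder. The phase is updated by projecting on the adjoint zero mode, as is customary in deterministic and stochastic stability theory \cite{Henry,KS}. We then tilt the noise by $\mu$, centred at the current phase. By \eqref{EL} the first order terms in the likelihood ratio reduce to the total phase shift, and the second order terms are controlled by the stability of the wave. Since $T\to\infty$ first, the decomposition breaks down many times. Each time it is restarted behind the front, and a contour argument in the style of oriented percolation \cite{Durrett} pays for the lost ground.

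\section{Travelling Waves under Wright--Fisher Noise}

\subsection{Weak solutions and noise estimates}

We extend $f$ to a compactly supported $C^2$-function on $\R$, and write $p_t$ for the kernel and the semigroup of $\partial^2_{xx}$. The letters $C$ and $\kappa$ denote positive constants that do not depend on $N$ or $T$. Time will be cut into blocks of length $\tau$, and constants may depend on $\tau$ unless we say otherwise. All estimates are uniform when $\tau$ varies by a factor of at most $2$. We may therefore assume $T=n\tau$ with $n\in\mathbb N$.

A \emph{drift} is a measurable function $g(t,x,u)$ that vanishes for $u\in\{0,1\}$ and is Lipschitz in $u$, with constant $L$, say. A solution with drift $g$ is an adapted $[0,1]$-valued field, continuous for $t>0$, such that
\begin{equation}\label{mild}
u(t)=p_tu_0+\int_0^tp_{t-s}\,g(s,\cdot,u(s))\,ds+z(t),\qquad z(t,x)=\int_0^t\!\!\int p_{t-s}(x-y)\,M(ds,dy),
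\end{equation}
where $M=\sqrt{q(u)/N}\,W$. We write $\bar u$ for the solution of \eqref{mild} with $z=0$ and the same $u_0$.

Initial values will be integrable at $+\infty$, with $u_0$ or $1-u_0$ integrable at $-\infty$. This class is preserved in time. On it, equation \eqref{spde} has a weak solution which is unique in law. The solutions form a Markov process which is \emph{monotone}: solutions with ordered initial values can be coupled so that they remain ordered. These standard facts follow from duality for $f=0$, Girsanov's theorem, and the comparison theorem for Lipschitz approximations of $\sqrt q$, see \cite{Shiga88,Shiga94,MMQ,MMR}.

If $\nu$ is predictable and $\iint\nu^2$ is bounded, then under the measure
\begin{equation}\label{girsanov}
dQ=\exp\Big(-N\iint\nu\,dM-\frac N2\iint q(u)\nu^2\Big)\,dP
\end{equation}
the drift is lowered by $q(u)\nu$, and $M+q(u)\nu\,dt\,dx$ takes over the role of $M$. The relative entropy of $Q$ with respect to $P$ is $\frac N2E_Q\iint q(u)\nu^2$.

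From \eqref{mild} we obtain
\begin{equation}\label{first}
e^{-Lt}p_tu_0\le E\,u(t)\le e^{Lt}p_tu_0,\qquad |z(t,x)|\le1+Lt .
\end{equation}
If $\log\omega$ is $1$-Lipschitz, Gronwall's lemma gives the pathwise bound
\begin{equation}\label{gronwall}
\sup_{[0,\tau]\times\R}|u-\bar u|/\omega\le C\sup_{[0,\tau]\times\R}|z|/\omega .
\end{equation}
Let $z_k(t)$, $0\le t\le\tau$, be the stochastic convolution started at time $k\tau$.

\begin{lemma}\label{lem:noise}
Let $M=N^{-1/2}\sigma W$ with $\sigma$ predictable and $|\sigma|\le1$. The following bounds hold, also conditionally on the past of the blocks involved.
\begin{itemize}
\item[(i)] For every interval $J$, $\ E\exp\big(\kappa N\sup_{[0,\tau]\times J}z_k^2\big)\le C(1+|J|)$.
\item[(ii)] Fix $\ell,R,\zeta>0$, and let $\zeta_{jk}$ be the supremum of $|z_k(t,x)|$ over $t\le\tau$ and $|x-(j+\frac12)\ell|\le R$. For large $N$ and any $m$ distinct pairs $(j,k)$, the probability that $\zeta_{jk}>\zeta$ for all of them is at most $e^{-\kappa Nm}$.
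\end{itemize}
\end{lemma}

\begin{proof}
We use a convex comparison in the spirit of \cite{Hajek}. Let $W'$ be an independent white noise. Then $\sigma W+\sqrt{1-\sigma^2}\,W'$ is a white noise, and averaging over $W'$ returns $\sigma W$. By Jensen's inequality, expectations of convex functionals of $(z_k)$ are largest in the Gaussian case $\sigma=1$. Hence (i) follows from Fernique's theorem by summing over unit intervals.

For (ii) let $S$ be the sum of the $m$ variables $\zeta_{jk}$, in the Gaussian case. Then $ES\le Cm/\sqrt N$. By the Cauchy--Schwarz inequality, shifting the noise by $h\in L^2$ changes $\zeta_{jk}$ by at most
$$
CN^{-1/2}\Big(\int_{k\tau}^{(k+1)\tau}\!\!\int h^2e^{-|y-j\ell|}\,dy\,ds\Big)^{1/2}.
$$
So it changes $S$ by at most $C\sqrt{m/N}\,\|h\|_{L^2}$. Gaussian concentration yields $Ee^{sS}\le\exp(Csm/\sqrt N+Cs^2m/N)$ for $s>0$, and this bound carries over to general $\sigma$. Now apply Markov's inequality with $s$ a small multiple of $N$.
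\end{proof}

\subsection{Coarse-graining}\label{sec:cells}

Fix $\alpha\in(\frac12,1)$, with $\alpha>a$ under ({\bf B}). By \cite{AW,FM} there is $R_0\ge1$ such that the deterministic solution started from $\alpha\one_{[-R_0,R_0]}$ satisfies
\begin{equation}\label{AW}
\lim_{t\to\infty}\ \inf_{|x|\le c't}\bar u(t,x)=1\qquad\text{for every }0<c'<c_0 .
\end{equation}
Given $0<\eta\le1-\alpha$, take $\tau$ large and put $\ell=c_0\tau/4\ge2R_0$. By \eqref{AW}, \eqref{first} and \eqref{gronwall} there are $\zeta_*,R>0$ such that, for the drift $f$,
\begin{equation}\label{spread}
\left.\begin{aligned}&u_0\ge\alpha\text{ on }[x_0-R_0,x_0+R_0]\\ &|z|\le\zeta_*\text{ on }[0,\tau]\times[x_0-R,x_0+R]\end{aligned}\right\}
\ \Longrightarrow\ u(\tau,x)\ge1-\eta\ \text{ for }|x-x_0|\le\tfrac72\ell .
\end{equation}
We call $j\in\Z$ \emph{good} for a profile if the profile is at least $\alpha$ on $[j\ell,(j+1)\ell]$. The cell $(j,k)$, $0\le k<n$, is \emph{closed} if $\zeta_{jk}>\zeta_*$, and \emph{open} otherwise. If $j$ is good at time $k\tau$ and $(j,k)$ is open, then $j$ and $j+1$ are good at time $(k+1)\tau$.

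Let $G\subset\Z^2$ be finite and connected. Its \emph{exterior} is the infinite component of $\Z^2\setminus G$, and $\Gamma$ denotes the set of cells of $G$ with an exterior neighbour. We use two standard facts. The set $\Gamma$ is $*$-connected, that is, connected when diagonal steps are allowed \cite{DP}. At most $C^s$ $*$-connected sets of size $s$ contain a given cell.

\begin{lemma}\label{lem:contour}
Let $G=\bigcup_{k=k_0}^nG_k\times\{k\}$ be finite and connected. Suppose that $j,j+1\in G_{k+1}$ whenever $j\in G_k$, $k<n$ and $(j,k)$ is open. Let $d(G)$ be the number of closed cells in $\Gamma$, and $B(G)$ the number of cells of $G$ whose lower neighbour is exterior. Then
$$
B(G)\le|G_n|+d(G),\qquad |\Gamma|\le6\big(|G_n|+d(G)\big).
$$
\end{lemma}

\begin{proof}
In each column, as many cells of $G$ have an exterior upper neighbour as have an exterior lower neighbour. A cell of the first kind is closed or lies in row $n$. This proves the first bound. If $(j,k)\in G$ has an exterior right neighbour, then it is closed, or $k=n$, or $(j+1,k+1)$ is counted by $B(G)$. So there are at most $2(|G_n|+d(G))$ such cells. Counting by rows, equally many cells have an exterior left neighbour. Adding the four contributions gives the second bound.
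\end{proof}

\subsection{The controlled wave}

In this subsection we assume ({\bf B}). Let
$$
\lin=\partial_{xx}^2+c_0\partial_x+f'(\phi),\qquad \psi=-\frac{\phi'e^{c_0x}}{\int\phi'^2e^{c_0x}\,dx},\qquad D=\frac12\int q(\phi)\psi^2\,dx .
$$
We recall the following from \cite{Sattinger,Henry}. The functions $\phi'$ and $\psi$ decay exponentially. The operator $\lin:H^2\to L^2$ is Fredholm of index $0$, with kernel $\R\phi'$ and range $\psi^\perp$. In the supremum norm,
\begin{equation}\label{gap}
\|e^{t\lin}v+\lb v,\psi\rb\phi'\|\le Ce^{-\kappa t}\|v\| .
\end{equation}

\begin{lemma}\label{lem:wave}
For small $|\theta|$ there is a solution $(U,\mu,c)$ of \eqref{EL} with $\lb\mu',U\rb=\theta$, such that $(U-\phi,\mu,c)\in H^2\times H^2\times\R$ is $C^1$ in $\theta$ and equals $(0,0,c_0)$ at $\theta=0$. It satisfies $0<U<1$ and, with $C,\eps_0>0$ independent of $\theta$,
\begin{equation}\label{decay}
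q(U)\le Ce^{-\eps_0|x|},\qquad|\mu|+|\mu'|+|\mu''|\le C|\theta|e^{-\eps_0|x|}.
\end{equation}
Moreover, $c=c_0-2D\theta+o(\theta)$ and $\frac12\int q(U)\mu^2\,dx=D\theta^2+o(\theta^2)$.
\end{lemma}

\begin{proof}
Write $\mu=\theta\chi$, and consider the following system for $(U-\phi,c,\chi,e)\in(H^2\times\R)^2$:
\begin{align*}
U''+cU'+f(U)-\theta q(U)\chi&=0,&\lb U-\phi,\psi\rb&=0,\\
\chi''-c\chi'+f'(U)\chi-\tfrac\theta2q'(U)\chi^2&=e\psi,&-\lb\chi,U'\rb&=1 .
\end{align*}
At $\theta=0$ it is solved by $(0,c_0,\psi,0)$. The derivative there is block triangular. Its diagonal blocks
$$
(v,s)\mapsto(\lin v+s\phi',\lb v,\psi\rb),\qquad (v,s)\mapsto(\lin^*v-s\psi,-\lb v,\phi'\rb)
$$
are invertible, since $\lb\psi,\phi'\rb=-1$. The implicit function theorem gives a $C^1$-branch. Multiply the two differential equations by $\chi'$ and $U'$, respectively, and add them. The left-hand side is the derivative of $U'\chi'+f(U)\chi-\frac\theta2q(U)\chi^2$. Hence $e\lb\psi,U'\rb=0$, and so $e=0$.

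As $\theta\to0$ we have $U\to\phi$ and $\chi\to\psi$ uniformly. Thus, outside a fixed interval, $\chi$, $U$ (on the right) and $1-U$ (on the left) solve linear equations whose zero order coefficient is at most $-\kappa$. The maximum principle gives $0<U<1$ and exponential decay, and the equation for $\chi$ gives the decay of its derivatives. Finally, differentiating the first equation at $\theta=0$ and testing with $\psi$ shows $dc/d\theta=-2D$.
\end{proof}

This branch defines the continuous function $A(c)$ of \eqref{WKB} for $c$ near $c_0$.

We need a stability estimate that tolerates large perturbations far behind the front. From now on
$$
\rho(x)=1+e^{-\eps x},\qquad\|v\|=\sup|v|/\rho,
$$
where $0<\eps<\min(1,\eps_0/3)$ is small and fixed. The operator $\rho^{-1}\lin\rho-\lin$ is of first order with coefficients $O(\eps)$. By perturbation of the isolated eigenvalue, \eqref{gap} therefore remains true in this norm.

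\begin{lemma}\label{lem:stab}
There are $\tau_0,\eta_*,C_0>0$ such that the following holds for every $\tau\ge\tau_0$, provided $|\theta|$ is small depending on $\tau$. Let $\bar u$ be a deterministic solution with drift $f(u)-q(u)\mu(x-ct)$ and $\|u_0-U\|\le\eta\le\eta_*$. Then there is $y$, depending measurably on $u_0$, with
$$
|y|\le C_0\eta,\qquad\|\bar u(\tau,\cdot+c\tau+y)-U\|\le\eta/2 .
$$
\end{lemma}

\begin{proof}
In this proof we indicate all dependence on $\tau$. First let $\theta=0$. We allow values in the invariant interval $[-\delta_0,1+\delta_0]$, with $\delta_0$ small. Let $w$ be the solution in the frame of speed $c_0$, and put $v=w-\phi$. We claim that
\begin{equation}\label{behind}
|v(t,x)|\le C\eta e^{-\eps(x+c_0t)}+C_\tau\eta,\qquad t\le\tau .
\end{equation}
By ({\bf B}) we have $\int_0^sf(1-s')\,ds'\ge\kappa s^2$ on $[0,1+\delta_0]$. Hence, for small $\delta$ and $\eps$, there is a Lipschitz function $k(s)\le f(1-s)-\delta s$ that equals $\eps^2s$ near $0$ and has a positive primitive on $(0,1+\delta_0]$. Let $\beta$ be the decreasing solution of $\beta''=k(\beta)$ on $[0,\infty)$ with $\beta(0)=1+\delta_0$ and $\beta(\infty)=0$. It is comparable to $e^{-\eps x}$. Extend it by $1+\delta_0$ to the left, and choose $x_1$ such that
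$$
\min(1+\delta_0,\eta e^{-\eps x})\le\beta(x-x_1)\le C\eta e^{-\eps x}.
$$
Put $Y=\beta(x+c_0t-x_1)$ and $w_-=\phi-Y-s(t)$, where $s(0)=\eta$ and $s'=Ls+C'\eta$. Then $w\ge w_-$ for $t=0$ and for $x+c_0t\le x_1$. In the remaining region
\begin{align*}
\partial_tw_--w_-''-c_0w_-'-f(w_-)&\le f(\phi)+f(1-Y)-f(\phi-Y)-\delta Y-C'\eta\\
&\le\big(C(1-\phi)-\delta\big)Y-C'\eta .
\end{align*}
The bracket is positive only on a half-line $x\ge-K$, where $Y\le C\eta$. So $w\ge w_-$ for large $C'$. Where $v>0$ we have $f(w)-f(\phi)\le-\eps^2v$ if $x\le-K$, for $K$ large, and $f(w)-f(\phi)\le Lv$ otherwise. Hence $v\le\eta e^{-\eps(x+c_0t)}+s(t)$ by the maximum principle. This proves \eqref{behind}.

Put $y=\lb v(0),\psi\rb$, so that $|y|\le C\eta$. Duhamel's formula, \eqref{gap} and \eqref{behind} give
$$
|w(\tau)-\phi(\cdot-y)|\le Ce^{-\kappa\tau}\eta\rho+C_\tau\eta^2\rho^2 .
$$
We use this bound for $x\ge-R'$ and \eqref{behind} for $x\le-R'$. Choose $\tau_0$ large, then $R'$ large, then $\eta_*$ small. We obtain $\|w(\tau,\cdot+y)-\phi\|\le\eta/8$ for $\tau\in[\tau_0,2\tau_0]$. By iteration the same holds for all $\tau\ge\tau_0$, with a total shift $|y|\le C_0\eta$.

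Now fix $\tau$ and let $\theta\to0$. Apply the above to $w(0)=\phi+u_0-U$. The functions $\bar u(t,x)-U(x-ct)$ and $v(t,x-c_0t)$ have the same initial value. They solve semilinear heat equations whose nonlinearities differ by $o(1)|v|$ on $[0,\tau]$. By Gronwall's lemma their distance in $\|\cdot\|$ is $o(1)\eta$. Since $c\to c_0$ and $U'\to\phi'$ uniformly, the assertion follows.
\end{proof}

\section{Large Deviation Analysis}

\subsection{Exponential moments}

For $\lambda>0$ put $Z_\lambda(u)=\int ue^{\lambda x}\,dx$. This functional controls the position, since
\begin{equation}\label{XZ}
e^{\lambda X_T}\le1+2\lambda Z_\lambda(u(T)).
\end{equation}

\begin{lemma}\label{lem:moment}
Let $\lambda,c,\delta>0$, and let $g\le f$ be a drift. Suppose there is a function $V$ with $V(+\infty)=0$ such that $\bar u(t,x)\le V(x-ct)$ for $t\ge1$ whenever $Z_\lambda(u_0)\le1$. Then for large $\tau$, for $N\ge N_0(\tau)$ and for all such $u_0$,
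$$
EZ_\lambda(u(\tau))\le\exp\big(\tau(\max\{\lambda^2+r,\lambda c\}+\delta)\big).
$$
\end{lemma}

\begin{proof}
The It\^o isometry and \eqref{first} give $EZ_\lambda(z(t)^2)\le C_\tau/N$ for $t\le\tau$. By Gronwall's lemma, $EZ_\lambda((u-\bar u)^2(t))\le C_\tau/N$. Choose $\delta'>0$ with $f(u)\le(r+\delta/2)u+C\one_{\{u>\delta'\}}$. For $t\ge1$ and $x\ge ct+K$ we have $\bar u\le\delta'/2$, if $K$ is large. Chebyshev's inequality in this region shows that
$$
\frac d{dt}EZ_\lambda(u(t))\le(\lambda^2+r+\delta/2)\,EZ_\lambda(u(t))+Ce^{\lambda ct}+C_\tau/N,\qquad1\le t\le\tau .
$$
Here $C$ does not depend on $\tau$, and $EZ_\lambda(u(1))\le C$. Integration gives the assertion.
\end{proof}

The barriers $V$ will be of Fife--McLeod type. Let $c,\lambda>0$ satisfy $\lambda^2-c\lambda+r<0$. Let $b$ be smooth and positive, with $b=1$ for $x\le0$ and $b=e^{-\lambda x}$ for $x\ge1$. Let $U$ be $\phi$ or a profile from Lemma \ref{lem:wave}, and put $V=U+\delta b$. For small $\delta$, linearising $f$ at $0$ and $1$ gives
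\begin{equation}\label{barrier}
V''+cV'+f(V)\le U''+cU'+f(U)+C\delta\one_{[-K,K]}-\kappa\delta b,
\end{equation}
with $C,K,\kappa$ independent of $\delta$. If $Z_{\lambda'}(u_0)\le1$ for a given $\lambda'\ge\lambda$, then
\begin{equation}\label{start}
\bar u(1,x)\le\min(1,Ce^{-\lambda'x})\le V(x-c-x_0)
\end{equation}
for some $x_0$ that does not depend on $u_0$.

\subsection{Fast fronts}

We use the coarse-graining of Subsection \ref{sec:cells} with $\eta=1-\alpha$. Let $\pi(t,x)$ be the probability that the solution started from $\alpha\one_{[0,\ell]}$ is at least $\alpha$ on $[x,x+\ell]$ at time $t$. By monotonicity and the Markov property,
\begin{equation}\label{super}
\pi(t+s,x+y)\ge\pi(t,x)\,\pi(s,y).
\end{equation}

\begin{lemma}\label{lem:jump}
For $c>c_0$,
$$
\liminf_{N\to\infty}\ \liminf_{t\to\infty,\ x/t\to c}\ \frac1t\log\pi(t,x)\ge-I(c).
$$
\end{lemma}

\begin{proof}
Put $\Psi_x(u)=\min\{\int_x^{x+1}u,\ N^{-1/2}\}$. In the first two steps we bound expectations of increasing functionals from below. By monotonicity we may then assume that $u_0$ is supported in $[0,1]$ and has mass $m=\Psi_0(u_0)$. Since $f(u)\le Lu$,
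$$
0\le u(t)\le e^{Lt}p_tu_0+\int_0^t\!\!\int e^{L(t-s)}p_{t-s}(\cdot-y)\,M(ds,dy).
$$
Hence $E\int u(t)^2dx\le C(m^2t^{-1/2}+m/N)$ on bounded time intervals, and
\begin{equation}\label{square}
\int_0^sE\int u(t)^2\,dx\,dt\le C_s\,mN^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 1: A small family runs ahead.}
Let $v>0$ satisfy $v^2/4>r$, let $\delta>0$, and let $s$ be large. The mild formulation with the semigroup $e^{rt}p_t$ gives
$$
\int_{vs}^{vs+1}u(s)\,dx=Y_0+Y_1+Y_2,\qquad Y_0=e^{rs}\int_{vs}^{vs+1}p_su_0\,dx .
$$
Here $Y_1$ is a centred stochastic integral with $EY_1^2\le C_sm/N$. The term $Y_2$ comes from $f(u)-ru=O(u^2)$, so $E|Y_2|\le C_smN^{-1/2}$ by \eqref{square}. For large $s$ we have $2me^{-(v^2/4-r+\delta)s}\le Y_0\le m/2$. Using $(y-\frac12N^{-1/2})_+\le\frac12N^{1/2}y^2$, we obtain for large $N$
\begin{equation}\label{run}
E\Psi_{vs}(u(s))\ge Y_0-\tfrac12N^{1/2}EY_1^2-E|Y_2|\ge e^{-(v^2/4-r+\delta)s}\,\Psi_0(u_0).
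\end{equation}

\smallskip\noindent\emph{Step 2: From expected mass to probability.}
Put $Y=\int_0^1u(1)\,dx\le1$. Then $EY\le Cm$. The process $e^{Lt}\lb u(t),p_{1-t}\one_{[0,1]}\rb$ is a nonnegative submartingale, so its second moment dominates its expected quadratic variation. With \eqref{first} and \eqref{square} this gives, for large $N$,
$$
EY^2\ge\frac\kappa N\int_0^1E\lb u(t)-u(t)^2,(p_{1-t}\one_{[0,1]})^2\rb\,dt\ge\frac{\kappa'm}N .
$$
On the other hand, $EY^2\le yEY+P[Y\ge y]$ for every $y>0$. Hence there is $\eps_N\in(0,\alpha)$ with
\begin{equation}\label{mass}
P[Y\ge\eps_N]\ge\eps_N\Psi_0(u_0).
\end{equation}

\smallskip\noindent\emph{Step 3: Founding a colony.}
Fix $N$. We show that there are $t_N,\pi_N>0$ such that
\begin{equation}\label{found}
\int_0^1u_0\,dx\ge\eps_N\quad\Longrightarrow\quad P\big[u(t_N)\ge\alpha\text{ on }[0,\ell]\big]\ge\pi_N .
\end{equation}
For a large integer $K$, the field $\tilde u(t,x)=u(t/K^2,x/K)$ solves the equation with drift $f/K^2$ and population size $NK$. Initially it has mass at least $\eps_N$ in some unit interval in $[0,K]$. Since $|f|\le Cq$, a tilt \eqref{girsanov} with bounded $\nu$ changes the drift to $q(u)$ on $|x|\le K^2$, up to any fixed time.

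By the hair-trigger effect \cite{AW} there is $s'$, depending on $\eps_N$ but not on $K$, with the following property. A deterministic solution with drift $q$ and mass at least $\eps_N$ in a unit interval exceeds $(1+\alpha)/2$ at time $s'$, on that interval and on its two neighbours. Consider $\lceil K(\ell+1)\rceil$ blocks of length $s'$. We apply \eqref{gronwall} in each block, counting the different drift outside $[-K^2,K^2]$ as part of $z$. By Lemma \ref{lem:noise}(i), the interval on which $\tilde u\ge\alpha$ grows by one unit on each side in every block, except with $Q$-probability $CK^3e^{-\kappa NK}$. Fix $K$ so large that this is below $\frac12$. The final interval contains $[0,K\ell]$. Since $E(dQ/dP)^2$ is bounded uniformly in $u_0$, the Cauchy--Schwarz inequality gives \eqref{found}.

\smallskip\noindent\emph{Step 4: Combination with typical motion.}
Iterating \eqref{run} $k$ times and then applying \eqref{mass} and \eqref{found}, we find
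\begin{equation}\label{jump}
\pi(ks+1+t_N,\ kvs)\ge\pi_N\eps_NN^{-1/2}e^{-(v^2/4-r+\delta)ks}.
\end{equation}
Next let $0<c''<c_0$ and let $s''$ be large. By \eqref{AW}, \eqref{gronwall} and Lemma \ref{lem:noise}, $\pi(t,x)\ge\frac12$ for $t\in[s'',2s'']$, $|x|\le c''t$ and large $N$. By \eqref{super},
\begin{equation}\label{free}
\pi(t,x)\ge e^{-\delta t}\qquad\text{for }t\ge s'',\ |x|\le c''t .
\end{equation}
Take $v>\max(c,2\lambda_+)$ and $0<c'<c''$, and write $c=\vartheta v+(1-\vartheta)c'$ with $\vartheta\in(0,1)$. Use \eqref{jump} with $k=\lfloor\vartheta t/s\rfloor$, and \eqref{free} for the remaining time. The limit in the lemma is then at least $-\vartheta(v^2/4-r)-\delta$. Finally let $\delta\to0$, $c'\to c_0$ and $v\to\max(c,2\lambda_+)$. Since $\lambda_+^2-r=\lambda_+(2\lambda_+-c_0)$, the bound tends to $-I(c)$.
\end{proof}

\begin{theorem}\label{thm:fast}
Assume \textnormal{({\bf B})} or \textnormal{({\bf M})}, and let $I$ be given by \eqref{I}. For every $c>c_0$,
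$$
\lim_{N\to\infty}\lim_{T\to\infty}-\frac1T\log P[X_T\ge cT]=I(c).
$$
\end{theorem}

\begin{proof}
\emph{Upper bound on the probability.}
Let $c'>c_0$ and $\lambda\ge\lambda_+$. Apply \eqref{barrier} with $U=\phi$, speed $c'$ and exponent $\lambda_+$. Since $\phi''+c'\phi'+f(\phi)=(c'-c_0)\phi'<0$, the function $V(x-c't-x_0)$ is a supersolution for small $\delta$. By \eqref{start}, Lemma \ref{lem:moment} applies with $g=f$ and speed $c'$. We have $\lambda c_0\le\lambda^2+r$, and $c'$ may be taken close to $c_0$. By translation invariance we conclude that for every $\delta>0$, for large $\tau$ and $N$, and for all $u_0$,
$$
EZ_\lambda(u(\tau))\le e^{(\lambda^2+r+\delta)\tau}Z_\lambda(u_0).
$$
Iteration and \eqref{XZ} give $P[X_T\ge cT]\le Ce^{-(\lambda c-\lambda^2-r-\delta)T}$. The choice $\lambda=\max(\lambda_+,c/2)$ yields the rate $I(c)$.

\smallskip\noindent\emph{Lower bound on the probability.}
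We found finitely many colonies and let them fill the space between them. Fix $c'>c$, a large integer $K$, and small $\delta,\delta'>0$. Put
$$
k_i=\lfloor in/K\rfloor,\qquad j_i=\lfloor c'k_i\tau/\ell\rfloor-1,\qquad h=\lfloor\delta n/K\rfloor .
$$
Let $\mathcal A$ be the event that, for each $0\le i<K$, the index $j_i$ is good at time $k_i\tau$ and the cells $(j_i,k)$, $k_i\le k<k_i+h$, are open. Each of these cells is open with conditional probability at least $\frac12$, and $j_i$ then stays good. Applying Lemma \ref{lem:jump} between the times $(k_i+h)\tau$ and $k_{i+1}\tau$, we get
\begin{equation}\label{PA}
\liminf_{N\to\infty}\liminf_{T\to\infty}\frac1T\log P[\mathcal A]\ge-I\Big(\frac{c'}{1-\delta}\Big)-C\delta .
\end{equation}
Let $\mathcal E$ be the event that every $*$-connected set of at least $h$ cells that contains one of the $(j_i,k_i)$ has a fraction at most $\delta'$ of closed cells. By Lemma \ref{lem:noise}(ii),
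$$
P[\mathcal E^c]\le K\sum_{s\ge h}C^se^{-\kappa N\delta's}.
$$
For large $N$ this is negligible compared with $P[\mathcal A]$ as $T\to\infty$.

Suppose that $\mathcal A\cap\mathcal E$ occurs, and fix $i$. Put $G_{k_i}=\{j_i\}$ and $G_{k+1}=\{j,j+1: j\in G_k,\ (j,k)\text{ open}\}$. At least $h$ rows are non-empty, so $|\Gamma|\ge h$ and $d(G)\le\delta'|\Gamma|$. For $\delta'\le\frac1{12}$, Lemma \ref{lem:contour} gives $|\Gamma|\le12|G_n|$. Hence no row is empty, and $d(G)\le12\delta'(n+1)$. The rightmost cell of each row belongs to $\Gamma$. If it is open, it produces a cell counted by $B(G)$. Therefore $B(G)\ge n-k_i-d(G)$, and
$$
|G_n|\ge n-k_i-2d(G).
$$
So all but $C\delta'n$ of the indices $j_i,\dots,j_i+n-k_i$ are good at time $T$. This range reaches $j_{i+1}$ as long as $K-i>4c'/c_0$ and $n$ is large. Consequently
$$
X_T\ge c'T(1-C/K)-CK\delta'T-C .
$$
This exceeds $cT$ if $K$ is large and then $\delta'$ is small. Letting $\delta\to0$ and $c'\to c$ in \eqref{PA} completes the proof.
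\end{proof}

\subsection{Slow fronts}

\begin{theorem}\label{thm:slow}
Assume \textnormal{({\bf B})}. There is $c_1\in(0,c_0)$ such that for $c_1<c<c_0$
$$
\lim_{N\to\infty}\lim_{T\to\infty}-\frac1{NT}\log P[X_T\le cT]=A(c)=\frac12\int q(U)\mu^2\,dx ,
$$
where $(U,\mu)$ is the wave of speed $c$ from Lemma \ref{lem:wave}. For every $c\in(0,c_0)$ the corresponding lower and upper limits lie in $(0,\infty)$.
\end{theorem}

\begin{proof}
\emph{Step 1: Lower bound on the probability.}
Fix $\lambda\in(0,\eps_0)$ with $\lambda^2+r<0$. Let $(U,\mu,c)$ be as in Lemma \ref{lem:wave}, let $V=U+\delta b$, and put
$$
h=\big(V''+cV'+f(V)\big)_+\one_{\{V<1\}} .
$$
By \eqref{barrier}, $h\le(q(U)|\mu|+C\delta\one_{[-K,K]}-\kappa\delta b)_+$. By \eqref{decay}, for small $\delta$ the function $h$ vanishes near $+\infty$ and wherever $1-U\le2\delta$. So $h$ has compact support in $\{0<V<1\}$, and $q(V)\ge q(U)/2$ on this support. By dominated convergence, $A_V:=\frac12\int h^2/q(V)\,dx$ satisfies $\limsup_{\delta\to0}A_V\le A(c)$.

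Fix $\delta$, and let $\delta'>0$. With $\xi=x-ct-x_0$, consider the drift
$$
g(t,x,u)=f(u)-\one_{\{t\ge1\}}\,h(\xi)\,\chi(u-V(\xi)).
$$
Here $\chi$ is a Lipschitz cut-off with $0\le\chi\le\chi(0)=1$. If its support is small enough, $g$ arises on $[0,\tau]$ from a tilt $Q$ with relative entropy $H\le N\tau(A_V+\delta')$. The function $\min(1,V(\xi))$ is a supersolution for $g$ when $t\ge1$. Let $Z_\lambda(u_0)\le1$. By \eqref{start}, Lemma \ref{lem:moment} and Markov's inequality, the event
$$
\mathcal B=\{Z_\lambda(u(\tau))\le e^{(\lambda c+2\delta')\tau}\}
$$
has $Q[\mathcal B]\ge1-e^{-\delta'\tau}$. The entropy inequality $-\log P[\mathcal B]\le(H+\log2)/Q[\mathcal B]$ gives $P[\mathcal B]\ge e^{-N\tau(A_V+2\delta')}$ for large $\tau$ and $N$. We iterate, using translation invariance, and apply \eqref{XZ}. For every $c'>c$ this yields
\begin{equation}\label{force}
\limsup_{N\to\infty}\limsup_{T\to\infty}-\frac1{NT}\log P[X_T\le c'T]\le A_V .
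\end{equation}
Letting $\delta\to0$ and $c\uparrow c'$ shows that the rate is at most $A(c')$.

For arbitrary $c>0$, take instead a smooth decreasing $V$ that equals $e^{-\lambda x}$ near $+\infty$ and is linear with negative slope where $V\ge\frac12$. Again $h$ has compact support in $\{0<V<1\}$, so \eqref{force} holds with $A_V<\infty$.

It remains to show that the rate is at least $A(c)$ for small $\theta>0$. Positivity of the rate for smaller $c$ then follows by inclusion of events.

\smallskip\noindent\emph{Step 2: Choice of constants.}
Decrease $\eta_*$ so that $\eta_*\le1-\alpha$, $C_0\eta_*\le1$, and $\phi-2\eta_*\rho\ge\alpha$ on $[-K_0-R_0,-K_0+R_0]$ for some $K_0>0$. Use the coarse-graining of Subsection \ref{sec:cells} with $\eta=\eta_*$, and with $\tau\ge\tau_0$ so large that
$$
\ell\ge2K_0+2,\qquad e^{-\eps\ell}\le\eta_*,\qquad\phi(\ell)<\eta_*,\qquad\phi(-\ell)>\alpha .
$$
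Let $\theta>0$ be so small that Lemma \ref{lem:stab} applies and
$$
|U-\phi|\le\eta_*,\quad U\le\eta_*\text{ on }[\ell,\infty),\quad U\ge\alpha\text{ on }(-\infty,-\ell],\quad3\ell\le c\tau\le4\ell,\quad\tau|\mu|\le\zeta_*/2 .
$$
Below, $C$ and $\kappa$ do not depend on $\theta$, $N$ is large, and $A=A(c)$.

\smallskip\noindent\emph{Step 3: A phase with restarts.}
We construct profiles $w_k$, phases $\gamma_k$, numbers $\eta_k$ and finite sets $G_k$ of indices that are good for $w_k$, such that
\begin{equation}\label{invariant}
\|w_k(\cdot+\gamma_k)-U\|\le\eta_k\le\eta_*,\qquad\max G_k=j_k:=\lfloor\gamma_k/\ell\rfloor-2 .
\end{equation}
We start from $\gamma_0=-\ell$, $w_0=U(\cdot+\ell)\one_{(-\infty,0]}$, $\eta_0=\eta_*$ and $G_0=\{-n-2,\dots,-3\}$.

In block $k$ we run equation \eqref{spde} from $w_k$, and denote the solution by $u(t)$, $0\le t\le\tau$. Open and closed cells refer to this process. Put
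$$
\mu_k(t,x)=\mu(x-\gamma_k-ct),\qquad G_k^+=\{j,j+1:\ j\in G_k,\ (j,k)\text{ open}\}.
$$
Let $z_k'$ be the stochastic convolution of $M+q(u)\mu_k\,dt\,dx$. Then $|z_k-z_k'|\le\zeta_*/2$, and $u$ solves \eqref{mild} with drift $f-q\mu_k$ and with $z_k'$ in place of $z$. Let $\bar u$ be the corresponding deterministic solution, and $y_k$ the shift from Lemma \ref{lem:stab}. Put
$$
\zeta_k=\sup\{|z_k'(t,x)|:\ t\le\tau,\ |x-\gamma_k|\le2N\}.
$$
By \eqref{first} and \eqref{gronwall},
\begin{equation}\label{close}
|u-\bar u|(t,x)\le C(\zeta_k+e^{-\eps N})\big(\rho(x-\gamma_k)+e^{\eps(x-\gamma_k-N)}\big).
\end{equation}

The block is called \emph{regular} if $\zeta_k\le\min\{\zeta_*/2,\eta_*/(4C_1)\}$, where $C_1$ is a large constant. In this case we set
\begin{align*}
w_{k+1}&=u(\tau)\one_{(-\infty,\gamma_k+N]},&\gamma_{k+1}&=\gamma_k+c\tau+y_k,\\
\eta_{k+1}&=\eta_k/2+C_1\zeta_k+N^{-1/2},&G_{k+1}&=G_k^+\cup\{j_k,\dots,j_{k+1}\}.
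\end{align*}
The first part of \eqref{invariant} follows from Lemma \ref{lem:stab}, \eqref{close} and \eqref{decay}. The second holds since $1\le j_{k+1}-j_k\le5$. The intervals with indices $j_k,\dots,j_{k+1}$ lie in $[\gamma_k-3\ell,\gamma_k+3\ell+1]$. These indices are therefore good, by \eqref{spread} with $x_0=\gamma_k-K_0$.

If the block is irregular and $G_k^+\ne\emptyset$, we restart from the rightmost surviving cell:
$$
G_{k+1}=G_k^+,\quad\gamma_{k+1}=(\max G_k^++2)\ell,\quad w_{k+1}=\min\{u(\tau),U(\cdot-\gamma_{k+1})\},\quad\eta_{k+1}=\eta_* .
$$
By \eqref{spread}, $u(\tau)\ge1-\eta_*$ within distance $\ell$ of $\gamma_{k+1}$. The choices of Step 2 then give \eqref{invariant} and keep the indices in $G_{k+1}$ good. If the block is irregular and $G_k^+=\emptyset$, the construction \emph{dies}. All later profiles and tilts are then zero, and all later sets are empty.

In every case $w_{k+1}\le u(\tau)$. By monotonicity, the solution of \eqref{spde} at time $T$ stochastically dominates $w_n$. So it suffices to bound $P[X\le cT]$, where $X$ is the invaded length of $w_n$.

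\smallskip\noindent\emph{Step 4: The lost ground.}
Let $Q$ be the tilt \eqref{girsanov} with $\nu=\mu_k$ in block $k$. Lemma \ref{lem:noise} applies to $(z_k)$ under $P$ and to $(z_k')$ under $Q$. Under either measure, any $m$ given cells are therefore all closed with probability at most $e^{-\kappa Nm}$.

The set $G=\bigcup_kG_k\times\{k\}$ satisfies the hypotheses of Lemma \ref{lem:contour}, with $|G_n|\le6n$ and $(-3,0)\in\Gamma$. Summing over the possible sets $\Gamma$ and their closed cells, we see that $d(G)=m$ has probability at most $C^{n+m}e^{-\kappa Nm}$. Thus
\begin{equation}\label{peierls}
Ee^{\kappa Nd(G)/2}\le C^n,\qquad E_Qe^{\kappa Nd(G)/2}\le C^n .
\end{equation}
Cells to the right of $j_k$ in row $k$ are exterior, and so is row $-1$. Hence
\begin{equation}\label{count}
|G_n|+d(G)\ge B(G)\ge n+\sum_{k\text{ regular}}(j_{k+1}-j_k).
\end{equation}
In particular, death implies $d(G)\ge n$. Since $A=O(\theta^2)$, it has $P$-probability at most $C^ne^{-NAT}$ for small $\theta$.

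Assume from now on that the construction survives, and put $S=1+\sum_{k=1}^n\eta_k^2$. There are at most $CS$ irregular blocks. In every block $\eta_{k+1}\le\eta_k/2+C\zeta_k+N^{-1/2}$, so
\begin{equation}\label{S}
S\le C\Big(1+\frac nN+\sum_{k<n}\zeta_k^2\Big).
\end{equation}
At most $n+2$ elements of $G_n$ are negative, so $X\ge\ell(|G_n|-n-2)$. Along a run of regular blocks, the total increments of $\ell j_k$ and of $\gamma_k$ differ by at most $\ell$. Together with \eqref{count} this shows
\begin{equation}\label{position}
X\ge cT+\sum_{k\text{ regular}}y_k-C\big(S+d(G)\big).
\end{equation}

\smallskip\noindent\emph{Step 5: The likelihood ratio.}
Define
$$
\mathcal H(w)=\lb\mu''-c\mu',w\rb+\lb\mu,f(w)\rb-\tfrac12\lb\mu^2,q(w)\rb .
$$
The first equation in \eqref{EL} gives $\mathcal H(U)=A$. The second says that $U$ is a critical point of $\mathcal H$. Hence
\begin{equation}\label{critical}
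|\mathcal H(U+v)-A|\le C\theta\int v^2e^{-\eps_0|x|}\,dx .
\end{equation}
In block $k$ put $v(t)=u(t,\cdot+\gamma_k+ct)-U$. Testing \eqref{spde} with $\mu_k$ shows that the block contributes
$$
\Lambda_k:=\iint\mu_k\,dM+\frac12\iint q(u)\mu_k^2=\lb\mu,v(\tau)\rb-m_k-\int_0^\tau\mathcal H(U+v(t))\,dt
$$
to $N^{-1}\log(dP/dQ)$. Here $m_k=\lb\mu,w_k(\cdot+\gamma_k)-U\rb=O(\theta)$.

In a regular block, \eqref{close} and Gronwall's lemma give $|v(t,x)|\le C\eta_{k+1}e^{\eps|x|}$. The function $\hat v=u(\tau,\cdot+\gamma_{k+1})-U$ obeys the same bound, and $|y_k|\le C\eta_{k+1}$. The cut-off in $w_{k+1}$ changes $\lb\mu,\hat v\rb$ only by $O(\theta e^{-\eps_0N})$. Since $\lb\mu',U\rb=\theta$, Taylor's formula and \eqref{decay} give
$$
\lb\mu,v(\tau)\rb=\lb\mu(\cdot+y_k)-\mu,U\rb+\lb\mu(\cdot+y_k),\hat v\rb=\theta y_k+m_{k+1}+O(\theta\eta_{k+1}^2).
$$
With \eqref{critical} we arrive at
$$
\Lambda_k=-A\tau+\theta y_k+m_{k+1}-m_k+O(\theta\eta_{k+1}^2).
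$$
In an irregular block the same formula holds without the term $\theta y_k$, because all terms are $O(\theta)$ and $\eta_{k+1}=\eta_*$. We sum over $k$ and use \eqref{position}. On the event that the construction survives and $X\le cT$, we get
$$
\frac1N\log\frac{dP}{dQ}\le-AT+\theta\sum_{k\text{ regular}}y_k+C\theta S\le-AT+C\theta\big(S+d(G)\big).
$$

For small $\theta$, \eqref{S} and Lemma \ref{lem:noise}(i), applied block by block, give $E_Qe^{2CN\theta S}\le e^{CN}(CN)^n$. Likewise \eqref{peierls} gives $E_Qe^{2CN\theta d(G)}\le C^n$. By the Cauchy--Schwarz inequality and the bound on the probability of death,
$$
P[X_T\le cT]\le e^{CN}(CN)^{T/\tau}e^{-NAT}.
$$
Letting $T\to\infty$ and then $N\to\infty$ completes the proof.
\end{proof}

\subsection{Comparison with the Gaussian approximation}

Assume ({\bf B}). By Lemma \ref{lem:wave},
$$
A(c)=\frac{(c-c_0)^2}{4D}\,(1+o(1))\qquad\text{as }c\to c_0 .
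$$
To leading order, $NA(c)$ is thus the rate function of a Brownian motion with drift $c_0$ and diffusion constant $D/N$. The waves of Lemma \ref{lem:wave} exist on both sides of $c_0$. By Theorem \ref{thm:slow} they give the true rate below $c_0$. Above $c_0$ they overestimate it by a factor of order $N$, however small the fixed deviation is. There the limiting rate starts with the slope $\lambda_+$, which is the decay rate of $\phi$ at $+\infty$.

\end{document}
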